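\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\AJ}{\mathcal{AJ}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\contr}{{\mspace{1mu}\lrcorner\mspace{1.5mu}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Def}{\operatorname{Def}}
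\newcommand{\End}{\operatorname{End}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title{Formal Abel-Jacobi maps via enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B70, 13D10, 14D15}
\keywords{Differential graded Lie algebras, Cartan homotopies, semiregularity}

\begin{abstract}
We give a short proof of the theorem of Fiorenza and Manetti which lifts the infinitesimal Abel-Jacobi map of any formal Abel-Jacobi datum to the homotopy category of differential graded Lie algebras. The lift comes from a single derivation, and on Maurer-Cartan elements it is given by a closed formula.
\end{abstract}

\maketitle

\section*{Introduction}

In characteristic $0$, it pays to know that a map of formal moduli spaces comes from a morphism in the homotopy category of DG-Lie algebras. Such a morphism acts on obstruction spaces, and if its target is abelian it kills every obstruction. Buchweitz and Flenner \cite{BF} suggested that Bloch's semiregularity theorem \cite{Bloch} should be explained by an Abel-Jacobi map with unobstructed target. Morphisms of deformation theories accounting for semiregularity have since been built, in various settings, in \cite{BLM,FM,IM,Man07,Pri}.

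We are concerned with the abstract version due to Fiorenza and Manetti \cite[Prop.~8.12]{FM}. Here a DG-Lie algebra $\g$ acts on a complex $V$ by contractions $\bi_x$ and Lie derivatives $\bl_x$. The Lie derivatives preserve a subcomplex $F$, and the contractions with the elements of a subalgebra $\h$ kill a cocycle $v\in F^0$. The theorem says that
\[ H^{*-1}(\g/\h)\to H^{*-2}(V/F),\qquad [x]\mapsto-[\bi_xv],\]
is induced by a natural morphism from the homotopy fiber $TW(\g,\h)$ of $\h\subseteq\g$ to the Jacobian DG-Lie algebra $\mathfrak{J}(V,F)$, which is quasi-isomorphic to the abelian algebra $(V/F)[-2]$.

The proof in \cite{FM} is the only one we know in this generality. It develops double homotopy fibers of squares of DG-Lie algebras, using Reedy model structures, and criteria for them to be homotopy abelian. It then encodes the datum in a commutative cube, resolves $TW(\g,\h)$ by a double homotopy fiber, and follows a cocycle through the resulting span. An explicit passage from $\mathfrak{J}(V,F)$ to $(V/F)[-2]$ is obtained from an $A_\infty$ morphism made of iterated integrals.

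Our proof is guided by the following heuristic picture. To compute the classical Abel-Jacobi map of a family of cycles, one joins two points of the parameter space by a path and integrates over the chain swept out along it. If $\g$ and $\h$ were the Lie algebras of groups $G$ and $H$, the parameter space would be the formal neighbourhood of the origin in $G/H$. The reduced chains on this neighbourhood have an algebraic description, as a quotient $\Gamma$ of the augmentation ideal of the enveloping algebra of the cone of $\g$. Sweeping out is the map
\[ \mu\colon\Gamma\to V/F,\qquad a\mapsto av,\]
and the existence of paths is the acyclicity of $\Gamma$. The mapping cocone $M$ of $\mu$ is then quasi-isomorphic to $(V/F)[-1]$, and it receives a tautological derivation from $\g$.

The aim of this paper is to show that this is enough. The derivation gives two morphisms of DG-Lie algebras
\[ TW(\g,\h)\longrightarrow TW(\g\ltimes M,\g)\xleftarrow{\;\sim\;}(V/F)[-2],\]
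and their effect in cohomology is computed in one line. The source is not resolved and the target is abelian from the start, so no model structures, cubes, abelianity criteria or $L_\infty$ morphisms are needed. In their place we use the Poincar\'e-Birkhoff-Witt theorem. The proof ends in Section~\ref{sec.aj}. Afterwards we check that the morphism is the same as that of \cite{FM}, recover the application to submanifolds, and show in the appendix that on Maurer-Cartan elements it is
\[ x\mapsto-\sum_{n\ge1}\frac{1}{n!}\,\bi_x(d\,\bi_x)^{n-1}v.\]

The elementary tools are not new, although we prove them all. Lemma~\ref{lem.int} and Corollary~\ref{cor.j} are found in \cite[Lemma~2.4]{FM}, cf. also \cite[Sec.~3]{FMcone} and \cite[Sec.~2]{IM}. The description of Cartan homotopies by means of the cone, and the idea of mapping into the homotopy fiber of a zero section, also come from \cite{FM}. For ordinary Lie algebras, Lemma~\ref{lem.acyclic} is the exactness of the relative Chevalley-Eilenberg resolution \cite[Thm.~9.1]{BGG}, and we use the usual filtration argument. The standard resolution is presented as the enveloping algebra of a cone in, e.g., \cite[Sec.~2.2]{Lur}. Our contribution is the use of this resolution to turn an Abel-Jacobi datum into a derivation.

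\tableofcontents

\section{Notation and conventions}

The ground field $\K$ has characteristic $0$, differentials have degree $+1$, and $\bar{x}$ is the degree of $x$. Modules and subalgebras are always differential graded. A complex is regarded as a DG-Lie algebra with zero bracket. The homotopy category is the localization of the category of DG-Lie algebras at the quasi-isomorphisms.

We write $W[-1]=\epsilon W$, with $\epsilon$ a symbol of degree $1$. Thus $d(\epsilon w)=-\epsilon\,dw$ and, when $W$ is a module, $x(\epsilon w)=(-1)^{\bar{x}}\epsilon\,xw$. We identify $H^n(W[-1])$ with $H^{n-1}(W)$ by dropping $\epsilon$, and we put $W[-2]=W[-1][-1]$. On $W[t,dt]=\K[t,dt]\otimes W$ we have the evaluations $\omega(0),\omega(1)\in W$ and the integral $\int\omega\in W$ over $[0,1]$. They satisfy Stokes' formula
\begin{equation}\label{eq.stokes}
d\int\omega+\int d\omega=\omega(1)-\omega(0).
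\end{equation}

Let $M$ be a module over a DG-Lie algebra $\g$. The semidirect product $\g\ltimes M$ is the complex $\g\oplus M$, with $\g$ a subalgebra, $M$ an abelian ideal and $[x,m]=xm$. A \emph{derivation} is a morphism of complexes $c\colon\g\to M$ such that
\[ c([x,y])=x\,c(y)-(-1)^{\bar{x}\bar{y}}\,y\,c(x).\]
Equivalently, $\Id+c\colon\g\to\g\ltimes M$ is a morphism of DG-Lie algebras.

We use the Poincar\'e-Birkhoff-Witt theorem in the following form, see \cite[Thm.~21.1]{FHT} or \cite[App.~B]{Qui}. \emph{Given a well-ordered homogeneous basis of a graded Lie algebra $L$ over $\K$, the ordered monomials $e_1\cdots e_n$, where $n\ge0$, $e_1\le\cdots\le e_n$ and no odd basis element is repeated, form a basis of the enveloping algebra $U(L)$.}

\section{Homotopy fibers and semidirect products}

\begin{definition}
For a subcomplex $W'\subseteq W$ we put
\[ TW(W,W')=\{\omega\in W[t,dt]\mid\omega(0)=0,\ \omega(1)\in W'\}.\]
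If $\h\subseteq\g$ are DG-Lie algebras, then $TW(\g,\h)$ is a DG-Lie algebra, the (Thom-Whitney) \emph{homotopy fiber} of the inclusion.
\end{definition}

\begin{lemma}\label{lem.int}
The map $I\colon TW(W,W')\to(W/W')[-1]$, $I(\omega)=\epsilon\int\omega$, is a quasi-isomorphism of complexes.
\end{lemma}

\begin{proof}
It commutes with the differentials by \eqref{eq.stokes}. The complex $TW(W,W)$ is acyclic, being the tensor product of the acyclic complex $t\K[t]\to\K[t]dt$ with $W$. Hence the connecting homomorphism of
\[ 0\to TW(W,W')\to TW(W,W)\xrightarrow{\;\omega\mapsto\omega(1)\;}W/W'\to0\]
is bijective. It sends $[w]$ to $[d(tw)]$, and $\int d(tw)=w$.
\end{proof}

From now on $H^*(TW(W,W'))$ is identified with $H^{*-1}(W/W')$ by means of $I$.

\begin{corollary}\label{cor.j}
For every $\g$-module $M$, the map
\[ j\colon M[-1]\to TW(\g\ltimes M,\g),\qquad j(\epsilon m)=dt\,m,\]
is a quasi-isomorphism of DG-Lie algebras.
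\end{corollary}

\begin{proof}
It is a morphism of complexes, its image has zero bracket, and $Ij=\Id$.
\end{proof}

\begin{corollary}\label{cor.phi}
Let $c\colon\g\to M$ be a derivation vanishing on a subalgebra $\h$. Then
\[ TW(\g,\h)\xrightarrow{\;\Id+c\;}TW(\g\ltimes M,\g)\xleftarrow{\;j\;}M[-1]\]
defines a morphism $\Phi_c\colon TW(\g,\h)\to M[-1]$ in the homotopy category. In cohomology it is the map induced by $c\colon\g/\h\to M$.
\end{corollary}

\begin{proof}
The first arrow is defined because $\Id+c$ maps $\h$ into $\g$. Moreover $I\circ(\Id+c)=c[-1]\circ I$ and $Ij=\Id$.
\end{proof}

Corollary~\ref{cor.j} also computes the Jacobian DG-Lie algebra of a subcomplex $F\subseteq V$. Let $\End^*(V;F)\subseteq\End^*(V)$ be the subalgebra of the endomorphisms preserving $F$, and put $\Aff(V)=\End^*(V)\ltimes V$ and $\Aff(V;F)=\End^*(V;F)\ltimes F$.

\begin{definition}
The \emph{Jacobian DG-Lie algebra} is $\mathfrak{J}(V,F)=TW(\mathfrak{Q},\mathfrak{G})$, where
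\[ \mathfrak{G}=TW(\End^*(V),\End^*(V;F)),\qquad\mathfrak{Q}=TW(\Aff(V),\Aff(V;F)).\]
In nested homotopy fibers, the inner variable is called $s$ and the outer one $t$.
\end{definition}

This is the Thom-Whitney model used in \cite[Sec.~5]{FM}. Since $\mathfrak{Q}=\mathfrak{G}\ltimes TW(V,F)$, we have two quasi-isomorphisms of DG-Lie algebras
\begin{equation}\label{eq.kappa}
\mathfrak{J}(V,F)\xleftarrow{\;j\;}TW(V,F)[-1]\xrightarrow{\;I[-1]\;}(V/F)[-2].
\end{equation}
We denote by $\kappa\colon\mathfrak{J}(V,F)\to(V/F)[-2]$ the resulting isomorphism in the homotopy category.

\section{Cartan homotopies and the module of formal chains}

The \emph{cone} of a DG-Lie algebra $\g$ is $C\g=\K[\flat]\otimes\g=\g\oplus\flat\g$, where $\flat$ has degree $-1$, $\flat^2=0$ and $d\flat=1$. Explicitly,
\[ d(\flat x)=x-\flat\,dx,\qquad[\flat x,y]=\flat[x,y],\qquad[\flat x,\flat y]=0.\]

\begin{definition}
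A \emph{Cartan homotopy} of $\g$ on a complex $V$ is a linear map $\bi\colon\g\to\End^*(V)$ of degree $-1$ such that $[\bi_x,\bi_y]=0$ and $\bi_{[x,y]}=[\bi_x,[d,\bi_y]]$ for all $x,y\in\g$. Its \emph{Lie derivative} is $\bl_x=[d,\bi_x]+\bi_{dx}$.
\end{definition}

\begin{lemma}\label{lem.cone}
The formula $\rho(x+\flat y)=\bl_x+\bi_y$ identifies Cartan homotopies of $\g$ on $V$ with $C\g$-module structures $\rho\colon C\g\to\End^*(V)$.
\end{lemma}

\begin{proof}
For any linear map $\bi$ of degree $-1$ we have $[d,\bi_x]=\bl_x-\bi_{dx}$ and $[d,\bl_x]=\bl_{dx}$. So $\rho$ is the unique morphism of complexes with $\rho(\flat x)=\bi_x$. The Cartan identities are equivalent to $[\bi_x,\bi_y]=0$ and $[\bi_x,\bl_y]=\bi_{[x,y]}$, that is, to the compatibility of $\rho$ with the brackets involving $\flat\g$. They imply the remaining compatibility:
\begin{align*}
\bl_{[x,y]}&=[d,[\bi_x,\bl_y]]+\bi_{d[x,y]}\\
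&=[\bl_x-\bi_{dx},\bl_y]-(-1)^{\bar{x}}[\bi_x,\bl_{dy}]+\bi_{d[x,y]}=[\bl_x,\bl_y].\qedhere
\end{align*}
\end{proof}

\begin{definition}
Let $\h\subseteq\g$ be a subalgebra, let $U=U(C\g)$, and let $U^+\subseteq U$ be the augmentation ideal. The \emph{module of formal chains} of $(\g,\h)$ is the left $C\g$-module
\[ \Gamma=U^+/(U\cdot C\h).\]
We denote by $\delta\colon C\g\to\Gamma$ the map sending an element to its class.
\end{definition}

The map $\delta$ vanishes on $C\h$. It is a derivation, because $[y,z]=yz-(-1)^{\bar{y}\bar{z}}zy$ in $U$.

\begin{lemma}\label{lem.acyclic}
The complex $\Gamma$ is acyclic.
\end{lemma}

\begin{proof}
Let $\Gamma_n\subseteq\Gamma$ be the subcomplex spanned by the nonempty products of at most $n$ elements of $C\g$, so that $\Gamma_0=0$. Modulo $\Gamma_{n-1}$, a product of $n$ elements is graded symmetric in its factors, and it vanishes if the last one lies in $C\h$. We thus have surjective morphisms of complexes
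\[ S^n(C\g/C\h)\to\Gamma_n/\Gamma_{n-1},\qquad n\ge1.\]

To see that they are injective, order a homogeneous basis of $C\g$ so that it ends with a basis of $C\h$. By Poincar\'e-Birkhoff-Witt, $U$ is a free right $U(C\h)$-module on the ordered monomials in the other basis elements. The nonempty ones among these monomials are therefore a basis of $\Gamma$. Those of length $<n$ span $\Gamma_{n-1}$, by the surjectivity just proved, so those of length $n$ are independent modulo $\Gamma_{n-1}$.

Now $C\g/C\h=\K[\flat]\otimes(\g/\h)$ is acyclic. So are its positive tensor powers and, in characteristic $0$, their direct summands $S^n(C\g/C\h)$. By induction every $\Gamma_n$ is acyclic, and so is their union.
\end{proof}

\section{The Abel-Jacobi map of a formal datum}\label{sec.aj}

\begin{definition}[\cite{FM}]
A \emph{formal Abel-Jacobi datum} $(\g,\h,V,F,v,\bi)$ consists of DG-Lie algebras $\h\subseteq\g$, complexes $F\subseteq V$, a cocycle $v\in F^0$, and a Cartan homotopy $\bi$ of $\g$ on $V$ such that
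\[ \bl_x(F)\subseteq F\quad\text{for all }x\in\g,\qquad\bi_xv=0\quad\text{for all }x\in\h.\]
\end{definition}

By a morphism of data we mean a morphism of DG-Lie algebras $f\colon\g\to\g'$ and a morphism of complexes $\phi\colon V\to V'$ such that $f(\h)\subseteq\h'$, $\phi(F)\subseteq F'$, $\phi(v)=v'$ and $\phi\,\bi_x=\bi'_{f(x)}\phi$.

\begin{theorem}[Fiorenza-Manetti]\label{thm.main}
Every formal Abel-Jacobi datum determines a morphism
\[ \AJ\colon TW(\g,\h)\to(V/F)[-2]\simeq\mathfrak{J}(V,F)\]
in the homotopy category of DG-Lie algebras, natural in the datum. In cohomology it is
\[ H^{*-1}(\g/\h)\to H^{*-2}(V/F),\qquad[x]\mapsto-[\bi_xv\bmod F],\]
where $x\in\g$ is any representative of the class.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.cone}, $V$ is a $C\g$-module and $F$ is a $\g$-submodule. The cocycle $v$ is killed by $C\h$, since for $x\in\h$ we have $\bi_xv=0$ and $\bl_xv=d(\bi_xv)+\bi_{dx}v=0$. Hence
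\[ \mu\colon\Gamma\to V/F,\qquad\mu(a)=av\bmod F,\]
is a well defined morphism of $\g$-modules. Its mapping cocone is the $\g$-module
\[ M=\Gamma\oplus(V/F)[-1],\qquad d_M(a+\epsilon w)=da+\epsilon(\mu(a)-dw).\]
The inclusion $\iota\colon(V/F)[-1]\to M$ has cokernel $\Gamma$, so it is a quasi-isomorphism by Lemma~\ref{lem.acyclic}.

For $x\in\g$ we have $\mu(\delta x)=0$, because $\bl_xv\in F$. Since $\ker\mu$ is a submodule of both $\Gamma$ and $M$, the restriction of $\delta$ is a derivation $c\colon\g\to M$ vanishing on $\h$. We define $\AJ=\iota[-1]^{-1}\circ\Phi_c$. It is represented by the diagram
\[ TW(\g,\h)\xrightarrow{\;\Id+c\;}TW(\g\ltimes M,\g)\xleftarrow[\sim]{\;j\circ\iota[-1]\;}(V/F)[-2],\]
which is functorial in the datum. The target is identified with $\mathfrak{J}(V,F)$ by \eqref{eq.kappa}.

Finally, let $x\in\g$ satisfy $dx\in\h$. Then $\delta(\flat\,dx)=0$, and so
\[ d_M\,\delta(\flat x)=c(x)+\epsilon\,\bi_xv.\]
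Thus $[c(x)]=-[\epsilon\,\bi_xv]$ in $H^*(M)$, and the formula follows from Corollary~\ref{cor.phi}.
\end{proof}

\begin{remark}
One might hope to avoid $\Gamma$ by using the morphism of complexes $\g\to(V/F)[-1]$, $x\mapsto-\epsilon\,\bi_xv$. In general this is not a derivation: already for $\g$ concentrated in degree $0$ one finds $\bl_x\bi_yv-\bl_y\bi_xv-\bi_{[x,y]}v=d(\bi_x\bi_yv)$. Adding the acyclic complex $\Gamma$ removes this defect.
\end{remark}

\begin{remark}
The inclusion of $\h$ may be replaced by any morphism $\alpha\colon\tilde{\g}\to\g$ such that $\bi_{\alpha(x)}v=0$ for all $x$. It suffices to compose with the natural map from the homotopy fiber of $\alpha$ to $TW(\g,\alpha(\tilde{\g}))$.
\end{remark}

\section{Comparison with the double homotopy fiber construction}

A morphism in the homotopy category is not determined by its effect in cohomology. We therefore check that $\AJ$ is the morphism of \cite[Rem.~4.14 and Prop.~8.11]{FM}, whose definition we recall. Put $\hat{\g}=TW(C\g,\g)$ and $\hat{\h}=TW(C\h,\h)$, in the variable $s$. That morphism is $r\pi^{-1}$, where in the span
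\[ TW(\g,\h)\xleftarrow{\;\pi\;}TW(\hat{\g},\hat{\h})\xrightarrow{\;r\;}\mathfrak{J}(V,F)\]
the map $\pi$ is evaluation at $s=1$, and $r$ is induced by
\[ C\g\to\Aff(V),\qquad y\mapsto(\rho(y),-yv).\]
By Lemma~\ref{lem.int}, the surjections $\hat{\g}\to\g$ and $\hat{\h}\to\h$ have acyclic kernels $TW(C\g,0)$ and $TW(C\h,0)$. The same lemma then shows that $\pi$ is a quasi-isomorphism.

\begin{proposition}
We have $\AJ=\kappa\,r\,\pi^{-1}$ in the homotopy category.
\end{proposition}

\begin{proof}
The complex $P=TW(\Gamma,\ker\mu)$, in the variable $s$, is a $\hat{\g}$-module, and $\delta$ induces a derivation $\hat{\delta}\colon\hat{\g}\to P$ vanishing on $\hat{\h}$. Consider the morphisms of DG-Lie algebras
\begin{align*}
\hat{\g}\ltimes P&\to\g\ltimes M,&(y,a)&\mapsto(y(1),a(1)),\\
\hat{\g}\ltimes P&\to\mathfrak{G}\ltimes TW(V,F),&(y,a)&\mapsto(\rho(y),-av).
\end{align*}
Composed with $\Id+\hat{\delta}$, they induce on homotopy fibers the maps $(\Id+c)\pi$ and $r$, respectively. Since $j$ is natural, it follows that
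\[ \Phi_c\,\pi=\beta[-1]\,\Phi_{\hat{\delta}},\qquad\iota[-1]\,\kappa\,r=\gamma[-1]\,\Phi_{\hat{\delta}},\]
where $\beta,\gamma\colon P\to M$ are given by $\beta(a)=a(1)$ and $\gamma(a)=-\epsilon\,\mu(\int a)$. By \eqref{eq.stokes},
\[ d_M\int a+\int da=a(1)+\epsilon\,\mu\Big(\int a\Big)=\beta(a)-\gamma(a).\]
So $\beta[-1]$ and $\gamma[-1]$ are chain homotopic. They become equal once the quasi-isomorphisms of complexes are inverted, and hence in the homotopy category of DG-Lie algebras. Therefore $\Phi_c\,\pi=\iota[-1]\,\kappa\,r$.
\end{proof}

\section{Submanifolds and the semiregularity map}

In this section $\K=\C$. Let $Z$ be a closed submanifold of pure codimension $p$ in a complex manifold $X$, with normal bundle $N$. Let $\g=(A_X^{0,*}(\Theta_X),-\debar)$ be the Kodaira-Spencer algebra, and let $\h$ be the kernel of the surjection $\g\to A^{0,*}_Z(N)$. We take from the earlier literature the same two facts as \cite{FM}:
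\begin{enumerate}
\item the contraction $\bi_\xi\eta=\xi\contr\eta$ is a Cartan homotopy of $\g$ on the de Rham complex of $X$, with $\bl_\xi=[\partial,\bi_\xi]$ \cite[Sec.~4]{FMper};
\item $\h$ is a subalgebra, and $\Def_{TW(\g,\h)}$ is the functor $\Hilb_{Z|X}$ of embedded deformations of $Z$ in $X$ \cite[Thms.~5.2 and 6.14]{Man07}.
\end{enumerate}
Here $\Def_L(R)$ is the set of Maurer-Cartan elements of $L\otimes\m_R$ modulo gauge, for a local Artin algebra $(R,\m_R)$ with residue field $\K$. A morphism in the homotopy category induces a morphism of these functors, whose tangent and obstruction maps are the maps induced on $H^1$ and $H^2$, see e.g. \cite{Man22}.

By (1) and Lemma~\ref{lem.cone}, $C\g$ acts on compactly supported forms by differential operators. Hence it acts on the dual complex of currents $D_X^{*,*}$, by the usual rule $(y\theta)(\eta)=-(-1)^{\bar{y}\bar{\theta}}\theta(y\eta)$. Put
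\[ V=D_X^{*,*}[2p],\qquad F=D_X^{\ge p,*}[2p],\qquad v=\int_Z.\]
This is a formal Abel-Jacobi datum. Indeed, $v$ is a closed current of type $(p,p)$, and $\bl_\xi$ preserves the holomorphic degree. If $\xi\in\h$, then $\xi$ is tangent to $Z$, so $(\xi\contr\eta)|_Z=\xi|_Z\contr\eta|_Z$ has holomorphic degree less than $\dim Z$ and its integral vanishes.

Let $\Omega_X^{<p}$ be the complex $\mathcal{O}_X\to\cdots\to\Omega_X^{p-1}$. Currents give fine resolutions of the sheaves $\Omega^i_X$, so $H^k(V/F)=\mathbb{H}^{2p+k}(X,\Omega_X^{<p})$.

\begin{corollary}
The morphism $\AJ$ induces a natural transformation
\[ \Hilb_{Z|X}(R)\to\mathbb{H}^{2p-1}(X,\Omega_X^{<p})\otimes\m_R,\]
whose tangent map $(q=0)$ and obstruction map $(q=1)$ are
\[ \tau_q\colon H^q(Z,N)\to\mathbb{H}^{2p+q-1}(X,\Omega_X^{<p}),\qquad[\xi]\mapsto\Big[\eta\mapsto\int_Z\xi\contr\eta\Big].\]
Every obstruction to deforming $Z$ inside $X$ lies in the kernel of $\tau_1$.
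\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.main}, noting that $(-\bi_\xi v)(\eta)=\int_Z\xi\contr\eta$. The deformation functor of the abelian algebra $(V/F)[-2]$ is $R\mapsto H^{-1}(V/F)\otimes\m_R$, and all its obstructions vanish.
\end{proof}

The current $\bi_\xi v$ has holomorphic degree $p-1$, so $\tau_q$ factors as
\[ H^q(Z,N)\to H^{p+q}(X,\Omega_X^{p-1})\to\mathbb{H}^{2p+q-1}(X,\Omega_X^{<p}).\]
For $X$ compact K\"ahler of dimension $n$, the formula for $\tau_q$ exhibits the first arrow as the Serre dual of the map induced by $\Omega_X^{n-p+1}\to N^\vee\otimes\Omega_Z^{n-p}$. This is the classical description of the infinitesimal Abel-Jacobi map for $q=0$ and of the semiregularity map for $q=1$, cf. \cite{Bloch} and \cite[Sec.~8]{BF}. The second arrow is injective whenever the Hodge to de Rham spectral sequence degenerates at $E_1$, and then the first arrow already kills every obstruction.

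\appendix

\section{A closed formula on Maurer-Cartan elements}

Fix a formal Abel-Jacobi datum and a local Artin algebra $(R,\m)$ with residue field $\K$. Put $\varphi(u)=(e^u-1)/u$. In a nilpotent DG-Lie algebra, let $x$ and $b$ have degree $0$, with $b$ in an abelian ideal. The definition of the gauge action and the Baker-Campbell-Hausdorff formula give
\begin{equation}\label{eq.exp}
e^{-x}*0=\varphi(-\ad x)\,dx,\qquad e^{x+b}=e^{\varphi(\ad x)b}\,e^x=e^x\,e^{\varphi(-\ad x)b}.
\end{equation}

If $x\in\g^0\otimes\m$ and $e^{-x}*0\in\h^1\otimes\m$, then $\omega_x=e^{-tx}*0$ is a Maurer-Cartan element of $TW(\g,\h)\otimes\m$. Every Maurer-Cartan element $\omega$ is gauge equivalent to one of these. Indeed, $TW(\g,\g)$ is acyclic, so $\omega=e^{-y}*0$ for some $y\in TW(\g,\g)^0\otimes\m$. For $x=y(1)$, the gauge transformation $e^{-tx}e^y$ is trivial at $t=0,1$ and takes $\omega$ to $\omega_x$.

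\begin{proposition}
The map $\Def_{TW(\g,\h)}(R)\to H^{-1}(V/F)\otimes\m$ induced by $\AJ$ is
\[ [\omega_x]\mapsto-\Big[\sum_{n\ge1}\frac{1}{n!}\,\bi_x(d\,\bi_x)^{n-1}v\bmod F\Big],\]
where $d\,\bi_x$ denotes the composition of $\bi_x$ with the differential of $V$.
\end{proposition}

\begin{proof}
Let $m=\varphi(\ad x)c(x)\in\ker\mu\otimes\m$. This is the class of $e^x-1$ in $\Gamma\otimes\m$. By \eqref{eq.exp}, the element $e^{-tm}e^{t(x+c(x))}$ equals $1$ at $t=0$ and $e^x$ at $t=1$, so it belongs to the gauge group of $TW(\g\ltimes M,\g)\otimes\m$. It takes $(\Id+c)\omega_x$ to $e^{-tm}*0=d(tm)$.

Now put $\xi=e^{-x}*0$ and $z=d(\flat x)=x-\flat\,dx$. Since $\flat\g$ is an abelian ideal of the graded Lie algebra $C\g$, formula \eqref{eq.exp} gives $e^z=e^xe^{-\flat\xi}$ in $U\otimes R$. As $\flat\xi\in C\h\otimes\m$, the class of $e^z-1$ in $\Gamma\otimes\m$ is again $m$. Let $a$ be the class of $(\flat x)\varphi(z)$. From $dz=0$ we get $da=m$, and hence
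\[ d_Mm=0,\qquad d_Ma=m+\epsilon\,\mu(a).\]
The first equality gives $d(tm)=j(\epsilon m)$. The second then shows that the image of $[\omega_x]$ is $-[\mu(a)]$. Finally, $z$ acts on $V$ as $d\,\bi_x+\bi_xd$, and so on cocycles as $d\,\bi_x$. Therefore $av=\sum_{n\ge1}\frac{1}{n!}\bi_x(d\,\bi_x)^{n-1}v$.
\end{proof}

\end{document}
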